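\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\sT}{\mathsf T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\xd}{\mathrm d}
\newcommand{\lna}{[\![}
\newcommand{\rna}{]\!]}
\newcommand{\suit}{\mathsf{suit}}
\DeclareMathOperator{\Suit}{Suit}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\rk}{rank}

\title{The Structure of Dirac Algebroids\\ from the Zero Section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
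We give a short proof of the structure theorem for Dirac algebroids due to Grabowska and Grabowski. The theorem
identifies the core with the annihilator of the velocity bundle, provides a local form, and associates with a
Dirac-Lie algebroid a short exact sequence of Lie algebroids. We regard the velocity bundle as a subbundle of the
Dirac algebroid lying over the zero section of the phase space. The theorem then follows from one difference
quotient and the Leibniz rule, with no structure theory of double vector bundles, no connections, and no
coordinate computation of the bracket. Arbitrary phase bundles are allowed. For a phase bundle of positive
codimension the original statement about brackets needs a correction, which we prove and show to be necessary.

\bigskip\noindent
\textit{MSC 2020: 53D17, 70G45, 70F25, 17B66.}

\medskip\noindent
\textit{Key words: Dirac structure, Lie algebroid, double vector bundle, homothety, nonholonomic constraint.}
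\end{abstract}

\section{Introduction}
The {\it Dirac structures} of Dorfman \cite{Do} and Courant \cite{Co} include both Poisson tensors and closed
2-forms. Lie algebroid structures on a vector bundle $E\to M$ correspond to linear Poisson tensors on $E^*$,
which led Grabowska and Grabowski \cite{GG} to study linear almost Dirac structures on $E^*$. They called them
{\it Dirac algebroids}, or {\it Dirac-Lie algebroids} in the integrable case, and based on them a Lagrangian and
Hamiltonian formalism for constrained systems (see \cite{GBMS} for recent applications).

The main geometric result of \cite{GG} is the description of these objects in Theorems 4.4--4.6 there (we use the
numbering of the arXiv version). A Dirac algebroid $D$ projects onto a {\it velocity bundle}
$V\subset\sT M\oplus_ME$, its core is the annihilator of $V$, and it is locally determined by $V$, its support,
and a family of skew-symmetric structure functions. If $D$ is integrable, the Courant-Dorfman bracket yields an
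exact sequence of Lie algebroids
\begin{equation}\label{seq}
0\longrightarrow\suit_0(D)\longrightarrow\suit(D)\longrightarrow V\longrightarrow0\,.
\end{equation}
The proof in \cite{GG} takes from the theory of double vector bundles the affine fibration of $D$ over its two
side bundles and the existence of linear lifts of sections. A computation of the bracket in coordinates then shows
that the kernel in (\ref{seq}) is an ideal.

Several other approaches are known. Chen, Liu and Sheng \cite{CLS} had obtained the corresponding sequence for
Dirac structures of omni-Lie algebroids, using the calculus of derivations and jets. Jotz Lean \cite{JL1}
describes linear Dirac structures through linear splittings and Dorfman connections. Both papers also prove a
converse. Lagrangian double vector subbundles of more general VB-Courant algebroids are treated by Li-Bland
\cite{LB} and Jotz Lean \cite{JL2}.

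Our aim is to prove the theorem without these tools. The projection $D\to V$ is the homothety with ratio $0$, so
$V$ lies inside $D$, over the zero section of $E^*$. This has two consequences. First, a section of $V$ can be
lifted by extending it arbitrarily to a section of $D$ and taking the linear part, which gives the local form.
Second, the projection in (\ref{seq}) is restriction to the zero section, so its kernel is an ideal by the Leibniz
rule.

The use of homotheties in place of linear structures is due to Grabowski and Rotkiewicz \cite{GR}, and is already
present in \cite{GG}. Closest in spirit to our argument is the work of Bursztyn, Cabrera and del Hoyo \cite{BCH},
where the base of a VB-groupoid or VB-algebroid appears as the fixed-point set of homotheties. Taking linear parts
by rescaling is a familiar device in normal form theorems, see e.g.\ \cite{BLM}. Our contribution is the direct
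proof obtained from these ideas, together with the treatment of proper phase bundles.

Section 2 contains the definitions, and section 3 the theorem with its complete proof. In section 4 we deduce the
results of \cite{GG} on induced Dirac algebroids, in a more general form. Sections 5 and 6 contain examples and
concluding remarks.

\section{Dirac algebroids and homotheties}
Submanifolds are embedded, vector subbundles may be supported on submanifolds of the base, and ranks may differ on
different components. The annihilator of a subbundle $F$ is denoted $F^0$.

For a manifold $N$, the bundle $\cT N=\sT N\oplus_N\sT^*N$ carries a pairing and the Courant-Dorfman bracket. On
sections $\sigma=X+\alpha$ and $\sigma'=X'+\alpha'$ they read
$$(\sigma|\sigma')=\alpha(X')+\alpha'(X)\,,\qquad
\lna\sigma,\sigma'\rna=[X,X']+\cL_X\alpha'-i_{X'}\xd\alpha\,.$$
We use their standard properties: $\lna\sigma,\cdot\rna$ is a derivation of the bracket (the Jacobi identity) and
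of the pairing, and
\begin{align}
\lna\sigma,f\sigma'\rna&=f\lna\sigma,\sigma'\rna+X(f)\sigma'\,,\label{leib}\\
\lna\sigma,\sigma'\rna+\lna\sigma',\sigma\rna&=\xd(\sigma|\sigma')\,.\label{sym}
\end{align}
An {\it almost Dirac structure} supported on a submanifold $P\subset N$ is a subbundle $D\subset\cT N|_P$ with
$D=D^\perp$. It satisfies the {\it first integrability condition} if the vector parts of its elements are tangent
to $P$. It is a {\it Dirac structure} if, in addition, the local sections of $\cT N$ that take values in $D$ along
$P$ are closed under the bracket (cf.\ \cite{BIS,GG}).

Now let $N=E^*$ and put $A=\sT M\oplus_ME$. In vector bundle coordinates $(x^a,\xi_i)$ on $E^*$, we write the
element $\dot x^a\partial_{x^a}+\dot\xi_i\partial_{\xi_i}+p_a\xd x^a+y^i\xd\xi_i$ of $\cT E^*$ as
$$(x,\xi;u,w)\,,\qquad u=(\dot x,y)\in A_x\,,\quad w=(p,\dot\xi)\in A_x^*\,,$$
or simply as $(u,w)$. The pairing of $(u,w)$ with $(u',w')$ is $\langle w,u'\rangle+\langle w',u\rangle$. The
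component $u$ does not depend on the coordinates, and the elements with $u=0$ form a canonical copy of $A_x^*$ in
each fiber. The map $\tau_2:(x,\xi;u,w)\mapsto u$ is a second vector bundle structure on $\cT E^*$, with
homotheties
$$h_s(x,\xi;u,w)=(x,s\xi;u,sw)\,,\qquad s\in\R\,.$$
We identify $M$ with the zero section of $E^*$ and $A$ with the image of $h_0$. Thus $\tau_2=h_0$ and
$\cT E^*|_M=A\oplus A^*$. If $m_s$ denotes multiplication by $s$ in $E^*$, then
\begin{equation}\label{hom}
h_s(X+\alpha)=(m_s)_*X+s\,(m_s^{-1})^*\alpha\qquad(s\neq0)\,.
\end{equation}

\begin{deff}
A {\it Dirac algebroid} ({\it Dirac-Lie algebroid}) on $E$ is an almost Dirac (Dirac) structure $D$ on $E^*$ such
that $h_s(D)\subset D$ for all $s\in\R$. Its {\it phase bundle} is its support $P\subset E^*$, its {\it velocity
bundle} is $V=\tau_2(D)$, and its {\it core} is $C=\{w:(x,0;0,w)\in D\}$. The {\it anchor} $\rho:V\to\sT M$ is the
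projection onto the first summand.
\end{deff}

A submanifold of a vector bundle which is invariant under all homotheties is a vector subbundle over a submanifold
of the base \cite[Theorem 2.3]{GR}. Hence our definition agrees with that of \cite{GG}, where $D$ is required to be
a subbundle for $\tau_2$, and $P$ is a vector subbundle of $E^*$ over a submanifold $S\subset M$.

\begin{deff}
A section $\sigma$ of $\cT E^*|_P$ is {\it suitable} if its image is invariant under all $h_s$, i.e.,
$\sigma\circ m_s=h_s\circ\sigma$. It is {\it 0-suitable} if moreover $\tau_2\circ\sigma=0$. The
$C^\infty(S)$-modules of suitable and 0-suitable sections of $D$ are denoted $\Suit(D)$ and $\Suit_0(D)$.
\end{deff}

Suitability means that $u(x,s\xi)=u(x,\xi)$ and $w(x,s\xi)=sw(x,\xi)$. Evaluating the first equation and
differentiating the second at $s=0$, we see that the suitable sections are those of the form
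\begin{equation}\label{suit}
\sigma(x,\xi)=\bigl(u(x),W(x)\xi\bigr)\,,\qquad W(x):P_x\to A_x^*\ \text{linear}.
\end{equation}
In particular, {\it the projection $u$ of a suitable section is its restriction $\sigma|_S$ to the zero section}.
A suitable section is therefore 0-suitable exactly when it vanishes on $S$.

\section{The structure of a Dirac algebroid}
We begin with the two observations on which the proof rests.

\begin{lem}\label{lin}
Let $\sigma$ be a section of a Dirac algebroid $D$ such that $\sigma|_S$ takes values in $A$. Then
$\lim_{s\to0}h_{1/s}\circ\sigma\circ m_s$ is a suitable section of $D$ with the same restriction to $S$.
\end{lem}
\begin{proof}
Write $\sigma=(u,w)$, so that $w(x,0)=0$. As $s\to0$,
$$h_{1/s}\bigl(\sigma(x,s\xi)\bigr)=\Bigl(u(x,s\xi),\frac{w(x,s\xi)}{s}\Bigr)
\longrightarrow\bigl(u(x,0),\partial_\xi w(x,0)\,\xi\bigr)\,.$$
The left-hand side lies in the fixed vector space $D_{x,\xi}$, so the limit does too. The limit has the form
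(\ref{suit}).
\end{proof}

\begin{lem}\label{van}
Let $\sigma=X+\alpha$ and $\sigma'$ be sections of $\cT N$, and let $Z\subset N$ be a submanifold. If $X$ is
tangent to $Z$ and $\sigma'$ vanishes on $Z$, then $\lna\sigma,\sigma'\rna$ vanishes on $Z$.
\end{lem}
\begin{proof}
In a local frame, $\sigma'=f^k\epsilon_k$ with $f^k|_Z=0$. Then also $X(f^k)|_Z=0$, and (\ref{leib}) applies.
\end{proof}

\begin{theo}\label{main} {\rm (structure of a Dirac algebroid)}
Let $D$ be a Dirac algebroid on $E$ with phase bundle $P\to S$.
\begin{itemize}
\item[(a)] The velocity bundle $V$ is a vector subbundle of $A|_S$, and the core is $C=V^0$.

\item[(b)] Take vector bundle coordinates $(x,\hat x,\xi,\hat\xi)$ on $E^*$ in which $P=\{\hat x=0,\ \hat\xi=0\}$.
Complete a local frame $(v_i)$ of $V$ to a frame of $A$. Let $(\eta,\hat\eta)$ be the corresponding components of
$u$, and $(\zeta,\hat\zeta)$ the dual components of $w$. Then $D$ is given by
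\begin{equation}\label{local}
\hat x=0\,,\quad\hat\xi=0\,,\quad\hat\eta=0\,,\quad\zeta_k=c^j_{ik}(x)\,\eta^i\xi_j\,,
\end{equation}
with smooth functions $c^j_{ik}=-c^j_{ki}$.

\item[(c)] $\Suit(D)$ and $\Suit_0(D)$ are the modules of sections of vector bundles $\suit(D)$ and
$\suit_0(D)=\Hom(P,V^0)$ over $S$. Restriction to $S$ defines an exact sequence (\ref{seq}) of vector bundles.

\item[(d)] Let $P=E^*$. The Courant-Dorfman bracket is skew-symmetric on $\Suit(D)$, takes values in suitable
sections of $\cT E^*$, and satisfies
$$\lna\sigma,f\sigma'\rna=f\lna\sigma,\sigma'\rna+\rho(\sigma|_M)(f)\,\sigma'\,,\qquad f\in C^\infty(M)\,.$$
It is 0-suitable whenever one of its arguments is. If $D$ is a Dirac-Lie algebroid, the bracket induces Lie
algebroid structures on $\suit_0(D)$, $\suit(D)$ and $V$, the last with anchor $\rho$, and (\ref{seq}) is an exact
sequence of Lie algebroids.

\item[(e)] Let $P$ be arbitrary, and let $D$ satisfy the first integrability condition. Then
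$\bar D=D/(\sT P)^0\subset\cT P$ is a Dirac algebroid on $P^*\to S$ whose phase bundle is all of $P$, so that (d)
applies to it. Its velocity bundle is $V/P^0$, where $P^0\subset E|_S$. Modulo $(\sT P)^0$, the bracket of
extensions of sections of $D$ is the bracket of their classes in $\bar D$. Moreover, $D$ is a Dirac-Lie algebroid
if and only if $\bar D$ is, and then we have an exact sequence of Lie algebroids
$$0\longrightarrow\suit_0(\bar D)\longrightarrow\suit(\bar D)\longrightarrow V/P^0\longrightarrow0\,.$$
\end{itemize}
\end{theo}

\begin{proof}
(a) The map $h_0$ sends $D$ into $D|_S$. On $D|_S$ it is the idempotent bundle map $(u,w)\mapsto(u,0)$, with image
$V$ and kernel $C$. Hence $V$ and $C$ are subbundles and $D|_S=V\oplus C$. The orthogonal complement of
$V\oplus C$ is $C^0\oplus V^0$, so $D=D^\perp$ gives $C=V^0$.

\smallskip
(b) Extend each $v_i$, which is a local section of $D|_S$, to a section of $D$. Lemma \ref{lin} turns the
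extension into a suitable section $\sigma_i=(v_i,W_i\xi)$ of $D$. At every point of $P$, the subspace
$V_x^0\subset A_x^*$ is orthogonal to $D$, hence contained in $D$. The $v_i$ are independent and $\rk D=\rk A$, so
\begin{equation}\label{frame}
D_{x,\xi}=\Span\{\sigma_i(x,\xi)\}\oplus V_x^0\,.
\end{equation}
Write $\langle W_i\xi,v_k\rangle=c^j_{ik}(x)\xi_j$. Then (\ref{frame}) is (\ref{local}), and
$(\sigma_i|\sigma_k)=0$ is the skew-symmetry of $c$.

\smallskip
(c) Let $\sigma\in\Suit(D)$ have restriction $f^iv_i$ to $S$. Then $\sigma-f^i\sigma_i=(0,W\xi)$, and
$W\xi\in V^0$ by (\ref{frame}). Conversely, any functions $f^i$ on $S$ and any section $W$ of $\Hom(P,V^0)$ define
in this way a suitable section of $D$. So the suitable sections of $D$ form a locally free sheaf on $S$, locally
that of sections of $V\oplus\Hom(P,V^0)$, and restriction to $S$ is the first projection.

\smallskip
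(d) Diffeomorphisms preserve the bracket, and so does $X+\alpha\mapsto X+s\alpha$. By (\ref{hom}), each $h_s$ with
$s\ne0$ preserves it. The suitable sections are those fixed by all these maps (the case $s=0$ follows by
continuity), so they are closed under the bracket. The Leibniz rule is (\ref{leib}), and skew-symmetry on $D$
follows from (\ref{sym}).

By (\ref{suit}), the vector part of a suitable section is tangent to the zero section. Lemma \ref{van} with $Z=M$
therefore shows that $\lna\sigma,\sigma'\rna$ is 0-suitable if $\sigma'$ is. By skew-symmetry, the same holds if
$\sigma$ is. If $D$ is a Dirac-Lie algebroid, $\Suit(D)$ is thus a Lie algebra with the ideal $\Suit_0(D)$. The
bracket and its Leibniz rule pass to this ideal and to the quotient $\Sec(V)$.

\smallskip
(e) Put $\nu=(\sT P)^0$. The first integrability condition says that $D\subset\nu^\perp$, or equivalently
$\nu\subset D$. The bundle map
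$$r:\nu^\perp\to\cT P\,,\qquad r(X+\alpha)=X+\alpha|_{\sT P}\,,$$
is onto, has kernel $\nu$, preserves the pairing, and commutes with every $h_s$. Hence $\bar D=r(D)$ is a Dirac
algebroid supported on all of $P$, we have $D=r^{-1}(\bar D)$, and $r$ preserves suitability and 0-suitability. On
velocities $r$ acts by $(\dot x,y)\mapsto(\dot x,y|_P)$, with kernel $P^0=\tau_2(\nu)\subset V$. So the velocity
bundle of $\bar D$ is $V/P^0$.

If the vector parts of sections $\sigma,\sigma'$ of $\cT E^*$ are tangent to $P$, then naturality of the Cartan
calculus under the inclusion $P\subset E^*$ gives
$$r\bigl(\lna\sigma,\sigma'\rna|_P\bigr)=\lna r(\sigma|_P),r(\sigma'|_P)\rna\,.$$
This is the assertion about brackets. Together with $D=r^{-1}(\bar D)$, it shows that $D$ is a Dirac structure if
and only if $\bar D$ is. The exact sequence is that of (d) for $\bar D$.
\end{proof}

\begin{rem}\label{supp}
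Parts (a) and (b) are Theorems 4.5 and 4.6 of \cite{GG}. Theorem 4.4 of \cite{GG} asserts (d) for an arbitrary
phase bundle, under the first integrability condition and with no quotient. It presupposes that the bracket along
$P$ is independent of the extensions of sections, as required in \cite[Remark 3.1]{GG}. This never holds if $P$ has
positive codimension. Indeed, let $f$ vanish on $P$, let $\sigma$ be arbitrary, and let $\sigma'$ extend a section
of $D$. Then $f\sigma$ extends the zero section of $D$, while lemma \ref{van} and (\ref{sym}) give
$$\lna f\sigma,\sigma'\rna=(\sigma|\sigma')\,\xd f\quad\text{along }P\,,$$
which can be made non-zero. (That a Dirac structure with support need not inherit a bracket is also noted in
\cite{Gr}.) Thus (d), with $M$ replaced by an open subset if necessary, covers every case in which the bracket of
\cite{GG} is well defined, and (e) covers the remaining ones. If $P=E^*|_S$, then $P^0=0$ and the Lie algebroid in
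(e) is still $V$. In general $V$ may admit no Lie algebroid structure with anchor $\rho$, see example \ref{sphere}.
\end{rem}

\section{Induced Dirac algebroids}
A linear nonholonomic constraint is a vector subbundle $U\subset V$ over a submanifold $S'\subset S$. The structure
it induces is defined in \cite{GG} by $D^U=(D\cap\tau_2^{-1}(U))+U^0$; compare the general construction of
\cite{CFZ}. Choose the frame of $V$ so that $v_1,\dots,v_q$ span $U$ along $S'$. By (\ref{frame}),
\begin{equation}\label{ind}
D^U=\Span\{\sigma_1,\dots,\sigma_q\}\oplus U^0\quad\text{over }P|_{S'}\,.
\end{equation}
The next result contains Theorems 5.1 and 5.3 of \cite{GG}. The latter is the case where $D$ is the graph of a
Poisson tensor.

\begin{theo}
$D^U$ is a Dirac algebroid. If $D$ is a Dirac-Lie algebroid with $P=E^*$, then $D^U$ is a Dirac-Lie algebroid if
and only if $U$ is a Lie subalgebroid of $V$.
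\end{theo}
\begin{proof}
By (\ref{ind}), $D^U$ is an isotropic subbundle of rank $\rk A$, invariant under all $h_s$. This proves the first
claim.

For the second, the first integrability condition for $D^U$ reads $\rho(U)\subset\sT S'$. Assume that it holds, and
consider $T(\sigma,\sigma',\sigma'')=(\lna\sigma,\sigma'\rna|\sigma'')$ along $E^*|_{S'}$, for extensions of
sections of $D^U$. This expression is skew-symmetric in the first two arguments by (\ref{sym}), skew-symmetric in
the last two by invariance of the pairing, and tensorial in the last. It is therefore a 3-form on $D^U$ (the
Courant tensor \cite{Co}), and $D^U$ is a Dirac structure exactly when $T=0$.

We evaluate $T$ on $\sigma_1,\dots,\sigma_q$ and on sections $(0,w(x))$ with $w|_{S'}\in\Sec(U^0)$. Two sections of
the latter kind have zero bracket, and $T(\sigma_i,\sigma_k,\sigma_l)=0$ because $D$ is a Dirac structure. The
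remaining values are
$$T\bigl(\sigma_i,\sigma_k,(0,w)\bigr)=\langle w,[v_i,v_k]\rangle\,,$$
where $[v_i,v_k]=\lna\sigma_i,\sigma_k\rna|_M$ is the bracket of $V$. So $T=0$ if and only if $[v_i,v_k]$ lies in
$U$ along $S'$ for all $i,k\le q$. Together with $\rho(U)\subset\sT S'$, this says that $U$ is a Lie subalgebroid.
\end{proof}

\section{Examples}
\begin{example} {\bf (Lie algebroids)}
Let $D$ be the graph of the linear Poisson tensor $\Pi$ of a Lie algebroid $E$ with anchor $\rho_E$. A section $e$
of $E$ defines a linear function $\ell_e$ on $E^*$, and $\sigma_e=i_{\xd\ell_e}\Pi+\xd\ell_e$ is a suitable section
of $D$. Its restriction to the zero section is $\rho_E(e)+e$, so $V$ is the graph of $\rho_E$. The form part of
$\lna\sigma_e,\sigma_{e'}\rna$ is $\xd\{\ell_e,\ell_{e'}\}=\xd\ell_{[e,e']}$. Theorem \ref{main}(d) therefore
returns the original bracket on $V\simeq E$.
\end{example}

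\begin{example}\label{sphere} {\bf (A velocity bundle which is not a Lie algebroid)}
Let $D=\{\xi=0,\ w=0\}$ be the sum of the tangent and conormal bundles of the zero section of $E^*$. It is a
Dirac-Lie algebroid with $P=M$, $\bar D=\sT M$ and $V=\sT M\oplus_ME$. Part (e) gives the Lie algebroid
$V/P^0=\sT M$.

Take $M=\mathbb S^2$ and $E=\sT\mathbb S^2$, and suppose that $V$ has a Lie algebroid bracket with anchor $\rho$.
Then $E=\ker\rho$ is a bundle of two-dimensional Lie algebras, and $\nabla_Xe=[X,e]$ is a connection on $E$. By the
Jacobi identity, $\nabla$ preserves the fiberwise bracket and its curvature takes values in inner derivations. In
particular, all the fibers are isomorphic. If they are abelian, then $\nabla$ is flat. Otherwise, $[E,E]$ is a line
subbundle of $E$. Since $\mathbb S^2$ is simply connected, either case gives a nowhere vanishing vector field on
$\mathbb S^2$, which is impossible. Hence the quotient by $P^0$ in theorem \ref{main}(e) cannot be omitted.
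\end{example}

\section{Concluding remarks}
The linearity of $D$ entered the proof only through its invariance under homotheties. The value $s=0$ gives the
core, the limit $s\to0$ gives the local form, and the values $s\neq0$ give the bracket of suitable sections. Lemma
\ref{lin} takes the place of the splitting theory of double vector bundles, and lemma \ref{van} takes the place of
the explicit formulae for the bracket. We have not treated the converse problem of reconstructing $D$ from the Lie
algebroid $V$. It is not part of the theorem of \cite{GG}, and for $P=E^*$ we refer to \cite{CLS,JL1}.

\end{document}
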